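\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rem}{\mathsf{rem}}
\newcommand{\lis}{\mathsf{lis}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Self-complementary plane partitions and Serre functors]{Totally symmetric self-complementary plane partitions\\ and periodicity of the Serre functor}
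\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chapoton's conjecture that the lattice of totally symmetric self-complementary plane partitions in a cube of side $2n$ is fractionally Calabi--Yau, over every field of characteristic zero. Its Serre functor satisfies $\Se^{3n}\cong[2\binom{n+1}{3}]$. We first prove periodicity, over every field, for cyclically symmetric and totally symmetric plane partitions. The tools are matchings in boolean complexes and longest increasing subsequences in tableaux. We then show that half of a period acts as complementation, and pass to the fixed points by Smith theory.
\end{abstract}

\maketitle

\section{Introduction and description of results}

The bounded derived category of a finite poset carries a canonical self-equivalence, the Serre functor $\Se$. The poset is \emph{fractionally Calabi--Yau} if some positive power of $\Se$ is isomorphic to a shift. This property is rare and is hard to verify, because the powers of $\Se$ turn even the simplest modules into complicated complexes.

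In \cite{Ch}, Chapoton proposed that certain product formulas of enumerative combinatorics should count the elements of fractionally Calabi--Yau posets. For binomial coefficients and Catalan numbers, much of this has been confirmed. Rognerud \cite{Ro} proved the property for Tamari lattices, and Kleinau \cite{Kl} for Cambrian lattices. Gottesman \cite{Go}, building on work of Y{\i}ld{\i}r{\i}m \cite{Yi}, proved it for partitions in a rectangle, and Pan \cite{Pa} for rational Dyck paths.

The next family in \cite{Ch} is that of the numbers
\[
\prod_{k=0}^{n-1}\frac{(3k+1)!}{(n+k)!}=1,\,2,\,7,\,42,\,429,\dots
\]
They count alternating sign matrices, and also totally symmetric self-complementary plane partitions in a cube of side $2n$. The latter form a distributive lattice $J(\Delta_n)$, where $\Delta_n$ is one of Striker's tetrahedral posets \cite{St}. After computing the Coxeter polynomials for $n\le5$, Chapoton conjectured in \cite[Section~5]{Ch} that these lattices are fractionally Calabi--Yau of dimension $(2\binom{n+1}{3},3n)$. Our main result confirms this.

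\begin{theorem}\label{thm:main}
Over a field of characteristic zero, the Serre functor of $J(\Delta_n)$ satisfies
\[
\Se^{3n}\cong\Big[2\tbinom{n+1}{3}\Big].
\]
The same holds in characteristic $2$ and, for each $n$, in all but finitely many characteristics.
\end{theorem}

A remark in the same section of \cite{Ch} suggests similar behavior for cyclically symmetric and for totally symmetric plane partitions. We establish their periodicity on the way.

\begin{theorem}\label{thm:sym}
Let $G\subseteq\mathfrak S_3$ be a subgroup, with $N$ orbits on $\{1,\dots,n\}^3$. Over any field, the Serre functor of the lattice of $G$-invariant plane partitions in a cube of side $n$ satisfies $\Se^{3n}\cong[N]$.
\end{theorem}

The distributive lattices in \cite{Go,Pa} come from two-dimensional posets, whereas ours come from three-dimensional ones. In dimension three, the combinatorial counterpart of $\Se$, rowmotion, does not have the expected order, see \cite{DPS}. So we do not look for a family of modules that is permuted by $\Se$.

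We start instead from the method by which Mazorchuk and Tenner \cite{MT} computed grades of simple modules for the Bruhat order. They apply $\Se$ to a cellular projective resolution and restrict the result to one vertex. This gives the chain complex of an explicit set of cells, which they simplify by a matching. We use this idea twice.

First, matchings show that toggling order ideals lifts to derived equivalences. Together with a property of increasing tableaux, this shows that $\Se^{3n}$ preserves certain subcategories attached to the boundary points of the cube. The key Proposition~\ref{prop:rigid} says that any self-equivalence with this property fixes the indecomposable projectives up to shift.

Second, iterating the restriction to a vertex describes each power of $\Se$ by the homology of explicit cell complexes. Automorphisms of the poset act on these complexes, so Smith theory applies. Complementation reverses inclusion, but it is an automorphism of a derived equivalent poset. This leads from Theorem~\ref{thm:sym} to Theorem~\ref{thm:main}.

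Sections~\ref{sec:ideals} and~\ref{sec:cube} contain the combinatorics. Section~\ref{sec:algebra} gives the algebraic setup, and Section~\ref{sec:tilt} constructs the derived equivalences. We prove Theorem~\ref{thm:sym} in Section~\ref{sec:sym} and Theorem~\ref{thm:main} in Section~\ref{sec:main}, which ends with the questions that we leave open.

\section{Order ideals and plane partitions}\label{sec:ideals}

\subsection{Toggles}

Let $Q$ be a finite poset and $J(Q)$ its set of order ideals, ordered by inclusion. An \emph{edge} is a covering pair $p\lessdot q$ in $Q$. A subset of $Q$ is \emph{sparse} if it contains no edge. We call $Q$ \emph{ranked} if it comes with a rank function $Q\to\mathbb Z$ that increases by one along each edge. The elements of even rank and those of odd rank then form the two \emph{parity classes}, and both are sparse.

Fix a sparse set $R$. For $x\in J(Q)$, let $\rem(x)$ be the set of maximal elements of $x$ that lie in $R$. Let $\add(x)$ be the set of minimal elements of $Q\setminus x$ that lie in $R$. Put
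\[
x^+:=x\cup\add(x),\qquad \tau_R(x):=x^+\setminus\rem(x).
\]
The ideals that agree with $x$ outside $R$ form a boolean interval with maximum $x^+$, and $\tau_R$ is complementation in this interval. In the language of \cite{CF,SW}, it is the product of the toggles at the elements of $R$.

\begin{definition}
A set $\X\subseteq J(Q)$ is \emph{$R$-closed} if $x\cup\{p\}\in\X$ for all $x\in\X$ and $p\in\add(x)$. A sequence $(R_1,\dots,R_m)$ of sparse sets \emph{carries} $\X_0$ to $\X_m$ if there are sets $\X_1,\dots,\X_{m-1}$ such that each $\X_{s-1}$ is $R_s$-closed and $\X_s=\tau_{R_s}(\X_{s-1})$.
\end{definition}

\begin{lemma}\label{lem:commute}
Suppose that $R\sqcup R'$ is sparse. If one of the sequences $(R\sqcup R')$, $(R,R')$ and $(R',R)$ carries $\X$ to $\Y$, then all three do.
\end{lemma}

\begin{proof}
The map $\tau_R$ does not affect which elements of $R'$ can be added or removed, and it commutes with adding or removing them. Hence $\X$ is $R'$-closed if and only if $\tau_R(\X)$ is, and $\tau_{R\sqcup R'}=\tau_{R'}\tau_R$. The same holds with $R$ and $R'$ exchanged.
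\end{proof}

\begin{definition}
Let $R$ be a parity class of a ranked poset $Q$. The \emph{zigzag poset} $Z_R(Q)$ is the set $J(Q)$, ordered by
\[
x\preceq y\quad\Longleftrightarrow\quad y\cap R\subseteq x\ \text{ and }\ x\setminus R\subseteq y.
\]
\end{definition}

\subsection{Symmetry classes}

Write $[a,b]:=\{a,a+1,\dots,b\}$. The cube $C_n:=[1,n]^3$ is ordered componentwise and ranked by the sum of the coordinates. Its ideals are the \emph{plane partitions} in a cube of side $n$.

A subgroup $G\subseteq\mathfrak S_3$ permutes the coordinates. The orbit poset $C_n/G$ has $3n-2$ ranks, a minimum and a maximum. We identify $J(C_n/G)$ with the set of $G$-invariant ideals of $C_n$, and denote orbits by their representatives.

For $q=(a,b,c)\in C_n$, put $q^*:=(n+1-a,n+1-b,n+1-c)$. The \emph{complement} of an ideal $x$ is $\kappa(x):=\{q:q^*\notin x\}$. In $C_{2n}$, the ranks of $q$ and $q^*$ have opposite parity. Therefore $\kappa$ is an order-\emph{preserving} involution of $Z_R(C_{2n}/G)$. For $G=\mathfrak S_3$, its fixed points are the \emph{totally symmetric self-complementary plane partitions}.

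Define
\[
\Delta_n:=\{(u,i,j)\in\mathbb Z^3:0\le j\le i\le u\le n-2\},
\]
where $(u,i,j)\le(u',i',j')$ if $u\le u'$, $i\ge i'$ and $j\ge j'$. This poset has $\binom{n+1}{3}$ elements. Up to reversal of the order, it is the tetrahedral poset from \cite{St} used in \cite{Ch}. Reversal does not affect Theorem~\ref{thm:main}, because linear duality inverts both $\Se$ and the shift.

\begin{example}
The poset $\Delta_3$ has the edges $(0,0,0)\lessdot(1,0,0)$ and $(1,1,1)\lessdot(1,1,0)\lessdot(1,0,0)$. It has seven ideals, and Theorem~\ref{thm:main} asserts that $\Se^9\cong[8]$.
\end{example}

\begin{lemma}\label{lem:tsscpp}
The poset of fixed points of $\kappa$ in $Z_R(C_{2n}/\mathfrak S_3)$ is isomorphic to a zigzag poset of $\Delta_n$.
\end{lemma}

\begin{proof}
Identify $C_{2n}/\mathfrak S_3$ with the poset of triples $a\le b\le c$, and put
\[
E:=\{b\le n,\ a+c\le 2n+1\},\qquad \Delta:=\{b\le n,\ a+c>2n+1\}.
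\]
The map $(a,b,c)\mapsto(c-n-2,n-a,n-b)$ identifies the convex subposet $\Delta$ with $\Delta_n$. The four sets $E$, $\Delta$, $\Delta^*$ and $E^*$ partition all triples. The sets $E$, $E\cup\Delta$ and $E\cup\Delta^*$ are ideals.

Each $q\in E$ satisfies $q<q^*$, so it belongs to every self-complementary ideal. Hence the self-complementary ideals are exactly the sets $E\cup x\cup(\Delta\setminus x)^*$ with $x\in J(\Delta)$. For two such ideals, the condition that $\preceq$ imposes at $q^*$ is equivalent to the one that it imposes at $q$. So their order is that of $Z_{R\cap\Delta}(\Delta)$.
\end{proof}

\section{Toggling in a cube}\label{sec:cube}

\subsection{Increasing tableaux}

Put $h:=3n-1$. Following \cite{DPS}, we encode $x\in J(C_n)$ by the array
\[
t(a,b):=n+a+b-1-|\{c:(a,b,c)\in x\}|,
\]
with rows $a$ and columns $b$. This is a bijection onto the $n\times n$ arrays with entries in $[1,h]$ that increase strictly along rows and columns. For $q=(a,b,c)$, put $\ell(q):=n+a+b-c-1$. Then $\ell(q)\in[1,h-1]$, $\ell(q^*)=h-\ell(q)$, and
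\[
q\in x\quad\Longleftrightarrow\quad t(a,b)\le\ell(q).
\]

Let $R^i:=\ell^{-1}(i)$ and $\tau_i:=\tau_{R^i}$. The function $\ell$ changes by one along each edge. The parity classes of $C_n$ are the union of the $R^i$ with $i$ even and the union of those with $i$ odd.

Call a cell with entry $i$ or $i+1$ \emph{free} if no adjacent cell has one of these entries. Adding an element of $R^i$ to $x$ changes one free $i+1$ into $i$. The map $\tau_i$ exchanges $i$ and $i+1$ in all free cells.

For $W\subseteq[1,h]$, let $\lis_W(t)$ be the greatest length of a sequence of cells whose columns increase strictly and whose entries increase strictly and lie in $W$. The next lemma is a form of the invariance of longest increasing subsequences under the jeu de taquin of Thomas and Yong \cite{TY}.

\begin{lemma}\label{lem:lis}
Let $V\subseteq[1,h]$ be an interval that contains $i$ and $i+1$. Then
\[
\lis_{V\setminus\{i+1\}}(t)=\lis_{V\setminus\{i\}}(\tau_it).
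\]
\end{lemma}

\begin{proof}
Take a sequence of cells counted on the left. It is also counted on the right, unless it contains a non-free cell $(a,b)$ with entry $i$. In that case we replace this cell as follows.

If $t(a+1,b)=i+1$, we use $(a+1,b)$. Otherwise $t(a,b+1)=i+1$, and we use $(a,b+1)$, unless the next cell of the sequence is of the form $(a',b+1)$. In this last case $a'>a$ and
\[
i+1<t(a+1,b)\le t(a',b)<t(a',b+1),
\]
so we can use $(a',b)$. In each case, $\tau_i$ does not change the entry of the new cell.

This proves the inequality $\le$. The opposite inequality follows by rotating the array through $180^\circ$ and replacing each entry $e$ by $h+1-e$.
\end{proof}

\subsection{Boundary points}

A \emph{boundary point} of $C_n$ is a point with some coordinate equal to $1$ or $n$. The following statement is close to Pechenik's theorem on frames of increasing tableaux \cite{Pe}. What we need in addition is closedness at every step.

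\begin{proposition}\label{prop:frame}
Let $q$ be a boundary point. Let $(R_1,\dots,R_h)$ alternate between the two parity classes of $C_n/G$, starting with either one. This sequence carries $\{x:q\in x\}$ to $\{x:q^*\notin x\}$.
\end{proposition}

\begin{proof}
Toggling a parity class commutes with $G$, and an orbit can be added one point at a time. So the claim for $G$ follows from the claim for the trivial group, by intersecting all sets with $J(C_n/G)$. We may therefore assume that $G$ is trivial and, by symmetry, that $q=(a,b,c)$ with $a\in\{1,n\}$. Put $k:=\ell(q)$.

Using Lemma~\ref{lem:commute}, split each $R_s$ into the sets $R^i$. Denote the resulting steps by $(i,s)$. Let $s_0\in\{1,2\}$ be such that $(k,s_0)$ is a step. Every step can be written as
\[
(i,s)=(k+\alpha-\beta,\ s_0+\alpha+\beta),\qquad \alpha,\beta\in\mathbb Z.
\]
If two steps are incomparable in the componentwise order on $(\alpha,\beta)$, then their indices $i$ differ by at least two. By Lemma~\ref{lem:commute}, we may perform the steps along any linear extension of this order.

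We first perform the steps with $\alpha<0$ or $\beta<0$. Next comes the rectangle $0\le\alpha<h-k$, $0\le\beta<k$, all of whose points are steps. The remaining steps come last.

No step of the first group has $i=k$, since that would force $s\le s_0-2$. So these steps carry $\{x:q\in x\}$ to itself. No step of the last group has $i=h-k$, since that would force $s\ge s_0+h$. So these steps carry $\{x:q^*\notin x\}$ to itself. It remains to treat the rectangle.

If $W$ is an initial segment of $[1,h]$, then $\lis_W(t)$ is the number of entries of the first row that lie in $W$. If $W$ is a final segment, the same holds with the last row.

{\bf Case 1: $a=1$.} We must carry $\{\lis_{[1,k]}\ge b\}$ to $\{\lis_{[h-k+1,h]}\ge b\}$. For $\alpha=0,1,\dots,h-k-1$, perform the steps $i=\alpha+k,\dots,\alpha+1$, and put $V=[\alpha+1,\alpha+k+1]$. By Lemma~\ref{lem:lis}, the map $\tau_i$ sends $\{\lis_{V\setminus\{i+1\}}\ge b\}$ onto $\{\lis_{V\setminus\{i\}}\ge b\}$. The first of these sets is $R^i$-closed, because changing $i+1$ into $i$ cannot decrease $\lis_{V\setminus\{i+1\}}$.

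{\bf Case 2: $a=n$.} We must carry $\{\lis_{[k+1,h]}\le n-b\}$ to $\{\lis_{[1,h-k]}\le n-b\}$. For $\beta=0,1,\dots,k-1$, perform the steps $i=k-\beta,\dots,h-1-\beta$, and put $V=[k-\beta,h-\beta]$. Now $\tau_i$ sends $\{\lis_{V\setminus\{i\}}\le n-b\}$ onto $\{\lis_{V\setminus\{i+1\}}\le n-b\}$. The first of these sets is $R^i$-closed, because changing $i+1$ into $i$ cannot increase $\lis_{V\setminus\{i\}}$.
\end{proof}

\section{Incidence algebras and the Serre functor}\label{sec:algebra}

\subsection{Modules and subcategories}\label{sec:subcat}

Fix a field $\Bbbk$ and a finite poset $Z$. As in \cite{MT}, a module over the incidence algebra of $Z$ is a representation of the Hasse diagram, with arrows pointing down, in which parallel paths act equally. We write $\D(Z)$ for the bounded derived category of finite dimensional modules.

The modules $L_x$, $P_x$ and $I_x$ are the simple, the projective and the injective module at $x$. Their supports are $\{x\}$, $Z_{\le x}$ and $Z_{\ge x}$. The Serre functor $\Se$ is the derived Nakayama functor, so $\Se P_x=I_x$, see \cite{BK,Ha}. The \emph{canonical} map $P_x\to P_y$, for $x\le y$, is given by a path from $y$ to $x$.

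We also need some quotients of the incidence algebra of $J(Q)$. Let $F$ be a set of edges of $Q$. Call a subset of $Q$ \emph{$F$-free} if it contains no edge from $F$. Let $A_F$ be the quotient in which the paths from $y$ to $x$ vanish unless $y\setminus x$ is $F$-free. Over $A_F$, the module $P_y$ is supported on those $x\subseteq y$ for which $y\setminus x$ is $F$-free.

For a set $\X$ of vertices, let $\gen\X$ be the triangulated subcategory generated by the $P_x$ with $x\in\X$. For a triangulated subcategory $\mathcal A$, put
\[
\mathcal A^\perp:=\{M:\Hom(\mathcal A,M)=0\},\qquad {}^\perp\mathcal A:=\{M:\Hom(M,\mathcal A)=0\}.
\]
All self-equivalences below are triangulated and $\Bbbk$-linear. The following standard facts hold both for incidence algebras and for $A_F$.
\begin{itemize}
\item A complex lies in $\gen\X$ if and only if its minimal projective resolution involves only $P_x$ with $x\in\X$. Hence $\gen\X\cap\gen\Y=\gen{\X\cap\Y}$.
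\item If $\Y$ is an order ideal with complement $\X$, then $\gen\Y=\gen\X^\perp$ and $\gen\X={}^\perp\gen\Y$. Moreover, $\gen\Y$ consists of the complexes whose homology is supported on $\Y$.
\item We have $\Se({}^\perp\mathcal A)=\mathcal A^\perp$. Every self-equivalence commutes with $\Se$ up to isomorphism, and with taking orthogonals.
\end{itemize}

We say that a self-equivalence \emph{fixes} an object if it sends that object to a shift of itself. Thus it fixes $P_x$ if and only if it preserves $\gen{\{x\}}$. If it fixes every $P_x$ and the quiver is connected, then all the shifts are equal.

\begin{theorem}[{\cite[Theorem 3.1]{Ro}}]\label{thm:rognerud}
Let $Z$ be a finite poset with a minimum. If $\Se^kP_x\cong P_x[d]$ for all $x\in Z$, then $\Se^k\cong[d]$ as functors.
\end{theorem}

\subsection{Matchings}

A \emph{boolean complex} has terms indexed by the subsets $B$ of a finite ordered set. Its differential adds or removes one element, with the usual simplicial signs. We use the following special case of the matching argument in \cite[Subsection~4.7]{MT}.

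\begin{lemma}\label{lem:match}
Suppose that a boolean complex of vector spaces has the term $\Bbbk$ for $B_0\subseteq B\subseteq B_1$ and zero otherwise, with maps $\pm1$ between adjacent non-zero terms. Then it is exact unless $B_0=B_1$.
\end{lemma}

\begin{proof}
Choose $p\in B_1\setminus B_0$, and match each $B\not\ni p$ with $B\cup\{p\}$. This exhibits the complex as the cone of an isomorphism.
\end{proof}

For $f\subseteq g$ in $J(Q)$, let $M[f,g]$ be the module that is $\Bbbk$ on the interval from $f$ to $g$, with identity maps, and zero elsewhere. Resolutions like the one in the next proof appear in \cite{IM,Ro,Yi}.

\begin{lemma}\label{lem:interval}
Let $A$ be the set of maximal elements of $f$. For $a\in A$, put $U_a:=\{p\in g:p\ge a\}$. Suppose that the $U_a$ are pairwise disjoint and that each has a greatest element $b_a$. Then $\Se M[f,g]\cong M[f',g']\,[\,|A|\,]$, where
\[
f'=g\setminus\bigcup_{a\in A}U_a,\qquad g'=\{p\in Q:p\not\ge b_a\text{ for all }a\in A\}.
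\]
\end{lemma}

\begin{proof}
For $B\subseteq A$, put $g_B:=g\setminus\bigcup_{a\in B}U_a$. Consider the boolean complex with $P_{g_B}$ in degree $-|B|$. At a vertex $z\subseteq g$, its non-zero terms are those with $B\subseteq A\setminus z$. By Lemma~\ref{lem:match}, it resolves $M[f,g]$.

Applying $\Se$ replaces $P_{g_B}$ by $I_{g_B}$. The new complex vanishes at $z$ unless $f'\subseteq z$. In that case its non-zero terms are those with $B\supseteq\{a:b_a\notin z\}$. By Lemma~\ref{lem:match}, its homology is the submodule $M[f',g']$ of $I_{f'}$, in degree $-|A|$.
\end{proof}

\begin{example}\label{ex:ranks}
We always have $\Se^2L_\varnothing\cong L_Q$, because $L_\varnothing=P_\varnothing$, $I_\varnothing=P_Q$ and $I_Q=L_Q$. Now let $Q=C_n/G$, and let $x_k$ be the ideal of elements of rank at most $k$. For each rank $k$ of $Q$, Lemma~\ref{lem:interval} gives $\Se L_{x_k}\cong L_{x_{k-1}}[\,|x_k\setminus x_{k-1}|\,]$. There are $3n-2$ ranks, so $\Se^{3n}L_\varnothing\cong L_\varnothing[\,|Q|\,]$.
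\end{example}

\section{Matchings and derived equivalences}\label{sec:tilt}

All algebras in this section have vertex set $J(Q)$. For each of them and each $q\in Q$, we put
\[
\U_q:=\gen{\{x:q\in x\}}.
\]
We use Rickard's theorem \cite{Ri}: a generating bounded complex of projectives, with no morphisms to its non-trivial shifts, gives a derived equivalence with its endomorphism algebra.

\subsection{Toggles as tilting modules}

For rectangles and skew shapes, related equivalences between $J(Q)$ and algebras with zero relations were found in \cite{CLR,Go,Pa}.

\begin{proposition}\label{prop:tilt}
Let $R\subseteq Q$. Suppose that $F$ contains every edge with lower end in $R$ and no edge with upper end in $R$. Let $F'$ be obtained from $F$ by deleting the former edges and adjoining the latter. Then the derived category of $A_{F'}$ can be identified with that of $A_F$ so that the following holds, where primes refer to $A_{F'}$.
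\begin{enumerate}
\item If $\X$ is $R$-closed, then $\gen{\tau_R(\X)}'=\gen\X$.
\item We have $\U'_q=\U_q$ for $q\notin R$, and $\U'_q=\Se\,\U_q$ for $q\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis implies that $R$ is sparse. For $x\in J(Q)$, consider the boolean complex with $P_{x^+\setminus B}$ in degree $-|B|$, for $B\subseteq\rem(x)$.

No edge of $F$ inside $x^+$ meets $\add(x)\cup\rem(x)$. Hence this complex vanishes outside the support of $P_{x^+}$. At a vertex $z$ of that support, its non-zero terms are those with $B\subseteq\rem(x)\setminus z$. By Lemma~\ref{lem:match}, it resolves a quotient $T_x$ of $P_{x^+}$, which is non-zero at such a $z$ exactly when $\rem(x)\subseteq z$. An ideal $z$ with $x\setminus z$ being $F$-free contains every non-maximal element of $x$ that lies in $R$. So the support of $T_x$ is given by
\begin{equation}\label{eq:support}
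z\setminus R\subseteq x,\qquad x\cap R\subseteq z,\qquad x\setminus z\ \text{ is $F$-free}.
\end{equation}

Apply $\Hom(-,T_y)$ to the resolution of $T_x$. By \eqref{eq:support}, the term indexed by $B$ is non-zero if and only if $B\subseteq\rem(x)\setminus y$ and
\[
x\setminus R\subseteq y,\qquad y\cap R\subseteq x^+,\qquad (y\setminus x)\setminus R\ \text{ is $F$-free}.
\]
By Lemma~\ref{lem:match}, the homology is $\Bbbk$ in degree zero if these three conditions hold and $\rem(x)\subseteq y$. Otherwise it vanishes.

The first condition, together with $\rem(x)\subseteq y$, says that $x\subseteq y$. The second says that $y\setminus x$ contains no edge with upper end in $R$. Thus there are no higher extensions, and $\Hom(T_x,T_y)\ne0$ exactly when $x\subseteq y$ and $y\setminus x$ is $F'$-free. This space is then spanned by the morphism induced by the canonical map $P_{x^+}\to P_{y^+}$. These morphisms compose in the same way as the canonical maps over $A_{F'}$.

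The resolution of $T_{\tau_R(x)}$ involves $P_z$ exactly once for each $x\subseteq z\subseteq x^+$, and no other projectives. By triangularity, the $T_{\tau_R(x)}$ with $x\in\X$ generate $\gen\X$ whenever $\X$ is $R$-closed. In particular, the $T_x$ generate the derived category. So we obtain an equivalence that sends $P'_x$ to $T_x$, and it satisfies (a).

For $q\notin R$, claim (b) is a special case of (a). Let $q\in R$. By triangularity, the $I_x$ with $q\in x$ generate the same subcategory as the $L_x$ with $q\in x$. The first two conditions in \eqref{eq:support} define a partial order, so the same is true of the $T_x$ with $q\in x$. Hence $\U'_q=\Se\,\U_q$.
\end{proof}

\subsection{The zigzag order}

Let $Q$ be ranked and let $R$ be a parity class. We write $B_R$ for the algebra $A_F$, where $F$ is the set of edges with upper end in $R$.

\begin{proposition}\label{prop:zigzag}
There is an equivalence between $\D(Z_R(Q))$ and the derived category of $B_R$ that identifies the subcategories $\U_q$ on the two sides.
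\end{proposition}

\begin{proof}
Fix a total order on $R$. Let $Y_x$ be the complex over $B_R$ with $P_z$ in degree $|z\cap R|$, for $x\subseteq z\subseteq x^+$. Its differential consists of the canonical maps $P_z\to P_{z\cup\{p\}}$, with sign $(-1)^e$, where $e$ is the number of elements of $z\cap R$ preceding $p$. By triangularity, the $Y_x$ generate the derived category, and those with $q\in x$ generate $\U_q$.

The complex $\Hom(Y_x,P_y)$ vanishes unless $x\subseteq y$ and $y\setminus x$ is $F$-free. In that case its non-zero terms are those with $x\subseteq z\subseteq x^+\cap y$. An element of $(y\setminus x)\cap R$ either lies in $\add(x)$ or covers an element of $y\setminus x$. By Lemma~\ref{lem:match}, the homology is therefore $\Bbbk$ in degree $-|x\cap R|$ if $x\subseteq y$ and $x\cap R=y\cap R$. Otherwise it is zero.

Among the terms of $Y_y$, exactly one satisfies this condition if $x\preceq y$, namely $P_{x\cup y}$. None does if $x\not\preceq y$. Hence $\Hom(Y_x,Y_y[i])$ is $\Bbbk$ if $x\preceq y$ and $i=0$, and is zero otherwise.

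For $x\preceq y$, the canonical maps $P_z\to P_{z\cup y}$ form a chain map $Y_x\to Y_y$. Indeed, $z$ and $z\cup y$ agree on $R$, so the signs match. Moreover, any $p\in\add(z\cup y)\setminus\add(z)$ covers an element of $y\setminus z$, so the map $P_z\to P_{z\cup y\cup\{p\}}$ is zero. This chain map is not null-homotopic, because its component $P_x\to P_{x\cup y}$ cannot factor through a map that adds an element of $R$. These chain maps are closed under composition. So the endomorphism algebra of $\bigoplus_xY_x$ is the incidence algebra of $Z_R(Q)$.
\end{proof}

We call $J(Q)$, $B_R$ and $Z_R(Q)$ the three \emph{models}.

\begin{corollary}\label{cor:models}
The derived categories of the three models can be identified so that the following holds for every self-equivalence $\Theta$.
\begin{enumerate}
\item Whether $\Theta$ preserves a given $\U_q$ does not depend on the model.
\item In each model, $\Theta$ fixes every $P_x$ if and only if it preserves every $\U_q$.
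\end{enumerate}
\end{corollary}

\begin{proof}
Let $K_m$ be the set of elements with rank in $\{m,m+2,m+4,\dots\}$, and let $F_m$ be the set of edges with lower end in $K_m$. Proposition~\ref{prop:tilt}, applied to $K_m$, passes from $F_m$ to $F_{m-1}$. For large $m$ the set $F_m$ is empty, and for a suitable small $m$ we have $A_{F_m}=B_R$. Each step changes $\U_q$ by a power of $\Se$, and $\Se$ commutes with $\Theta$. Together with Proposition~\ref{prop:zigzag}, this proves (a).

In each model, $\gen{\{x:q\notin x\}}$ is a left or a right orthogonal of $\U_q$. Each $\gen{\{x\}}$ is an intersection of such subcategories and of subcategories $\U_q$. This proves (b).
\end{proof}

\section{Symmetric plane partitions}\label{sec:sym}

Throughout this section, $G$ is a subgroup of $\mathfrak S_3$ and $J_n:=J(C_n/G)$.

\subsection{Self-equivalences and the boundary}

\begin{proposition}\label{prop:rigid}
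Let $\Theta$ be a self-equivalence of $\D(J_n)$ that preserves $\U_q$ for every point $q$ with a coordinate equal to $1$. Then $\Theta$ fixes every $P_x$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

For $j\in[1,n]$, the points with no coordinate equal to $j$ form a copy of $C_{n-1}$. Let $r_j:J_n\to J_{n-1}$ be restriction to this copy. For $z\in J_{n-1}$, let $\lambda_j(z)$ and $\mu_j(z)$ be the smallest and the largest ideal that restrict to $z$. Both $\lambda_j$ and $\mu_j$ are order embeddings. For $j\ge2$ we have $\mu_j=\lambda_{j-1}$, since both take the preimage under the map $C_n\to C_{n-1}$ that merges the coordinate values $j-1$ and $j$.

We first show, by descending induction on $j$, that $\Theta$ fixes every $P_{\lambda_j(z)}$. The image of $\lambda_n$ consists of the ideals that avoid $(n,1,1)$, $(1,n,1)$ and $(1,1,n)$. Hence $\Theta$ preserves $\gen{\lambda_n(J_{n-1})}\simeq\D(J_{n-1})$. Its restriction satisfies the hypothesis for $n-1$, which settles the case $j=n$.

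Assume the claim for some $j\ge2$. Pullback of modules along $r_j$ is exact, and
\[
r_j^*I_z=I_{\lambda_j(z)},\qquad r_j^*P_z=P_{\mu_j(z)}.
\]
Since $\mu_j$ is an order embedding, $r_j^*$ is fully faithful on derived categories. As $\Theta$ commutes with $\Se$, it fixes every $I_{\lambda_j(z)}$. It therefore induces, through $r_j^*$, a self-equivalence of $\D(J_{n-1})$ that fixes every $I_z$. This self-equivalence commutes with the Serre functor of $\D(J_{n-1})$, so it also fixes every $P_z$. Thus $\Theta$ fixes every $P_{\mu_j(z)}=P_{\lambda_{j-1}(z)}$, and the claim follows.

In particular, $\Theta$ preserves $\mathcal A:=\gen{\lambda_1(J_{n-1})}$. For $x\in J_n$, put $\bar x:=\lambda_1r_1(x)$. The canonical map $P_{\bar x}\to P_x$ is an isomorphism at each vertex in $\lambda_1(J_{n-1})$. Hence the right adjoint $\pi$ of the inclusion of $\mathcal A$ sends $P_x$ to $P_{\bar x}$, and canonical maps to canonical maps. Since $\Theta$ preserves both $\mathcal A$ and $\mathcal A^\perp$, it commutes with $\pi$.

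Now fix $x\in J_n$. Let $\Y$ be the set of ideals that agree with $x$ at all points with a coordinate equal to $1$. By hypothesis, $\Theta$ preserves $\gen\Y$. The map $y\mapsto\bar y$ is an order embedding on $\Y$, so $\pi$ is fully faithful on $\gen\Y$. For some $d$, we have
\[
\pi\Theta P_x\cong\Theta P_{\bar x}\cong P_{\bar x}[d]\cong\pi P_x[d].
\]
It follows that $\Theta P_x\cong P_x[d]$.
\end{proof}

\subsection{Periodicity}

Fix a parity class $R$ of $C_n/G$, and work in the model $B_R$. Starting from $B_R$, we can apply Proposition~\ref{prop:tilt} to the complement of $R$, then to $R$, and so on alternately. Do this $h=3n-1$ times. Let $m(q)$ be the number of steps that use the parity class of $q$.

\begin{proposition}\label{prop:reciprocity}
For every boundary point $q$, we have $\U_q=\Se^{m(q^*)}(\U_{q^*}^\perp)$.
\end{proposition}

\begin{proof}
Let primes refer to the algebra obtained after the last step. Propositions~\ref{prop:frame} and~\ref{prop:tilt}(a) give
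\[
\U_q=\gen{\{x:q^*\notin x\}}'=(\U'_{q^*})^\perp.
\]
By Proposition~\ref{prop:tilt}(b), we have $\U'_{q^*}=\Se^{m(q^*)}\U_{q^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $q$ be a boundary point. The ranks of $q$ and $q^*$ add up to $h+4$, so $m(q)+m(q^*)=h$. Applying Proposition~\ref{prop:reciprocity} to both $q$ and $q^*$, we obtain
\[
\U_q=\Se^h(\U_q^{\perp\perp})=\Se^{h+1}\big({}^\perp(\U_q^\perp)\big)=\Se^{3n}\U_q.
\]
By Corollary~\ref{cor:models} and Proposition~\ref{prop:rigid}, the functor $\Se^{3n}$ fixes every $P_x$ in $\D(J_n)$. By Example~\ref{ex:ranks}, the common shift is $N$. Theorem~\ref{thm:rognerud} completes the proof.
\end{proof}

\subsection{Half of a period}

We now pass to the cube $C_{2n}$. The automorphism $\kappa$ of $Z_R(C_{2n}/G)$ induces a self-equivalence that sends $P_x$ to $P_{\kappa(x)}$. We denote it by $\kappa$ as well.

\begin{proposition}\label{prop:half}
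In $\D(Z_R(C_{2n}/G))$, the object $\Se^{3n}P_x$ is a shift of $P_{\kappa(x)}$, for every $x$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:zigzag}, Proposition~\ref{prop:reciprocity} also holds in the zigzag model. There are now $6n-1$ steps, so $m$ equals $3n-1$ on $R$ and $3n$ outside $R$. Let $q$ be a boundary point, and note that $\kappa\,\U_q=\gen{\{x:q^*\notin x\}}$.

If $q^*\notin R$, then $\{x:q^*\notin x\}$ is an ideal for $\preceq$. Hence $\kappa\,\U_q=\U_{q^*}^\perp$ and $\U_q=\Se^{3n}\kappa\,\U_q$.

If $q^*\in R$, then this set is the complement of an ideal. Hence $\kappa\,\U_q={}^\perp\U_{q^*}$, and again
\[
\U_q=\Se^{3n-1}(\U_{q^*}^\perp)=\Se^{3n}\kappa\,\U_q.
\]

Thus $\Se^{3n}\kappa$ preserves $\U_q$ for all boundary points $q$. By Corollary~\ref{cor:models} and Proposition~\ref{prop:rigid}, it fixes every $P_x$ in each of the three models.
\end{proof}

\section{The main result}\label{sec:main}

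\subsection{Passing to fixed points}

We need the following classical result of Smith and Floyd, see \cite[Chapter~III]{Br}. Suppose that an involution acts on a finite regular cell complex and preserves a subcomplex, and that every cell that it preserves is fixed pointwise. Then the total Betti number over $\mathbb F_2$ of the fixed pair is at most that of the original pair, and these two numbers have the same parity.

\begin{proposition}\label{prop:smith}
Let $\kappa$ be an order-preserving involution of a finite poset $Z$, with fixed subposet $Z^\kappa$, and let $k\ge2$. Suppose that, over $\mathbb F_2$, the functor $\Se^k$ on $\D(Z)$ fixes $P_x$ for every $x\in Z^\kappa$. Then the functor $\Se^k$ on $\D(Z^\kappa)$ fixes every $P_x$ over any field whose characteristic avoids a certain finite set of odd primes.
\end{proposition}

\begin{proof}
The bar resolution of a module $M$ has the summand $P_{\min\sigma}\otimes M(\max\sigma)$ in degree $1-|\sigma|$, for each non-empty chain $\sigma$ in $Z$. This resolution is functorial, so it extends to complexes. Applying $\Se$ and restricting to a vertex $y$, we obtain the complex
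\[
(\Se M)(y)=\bigoplus_{\min\sigma\le y}M(\max\sigma),
\]
whose differential deletes elements from the chains.

Start with $\Se P_x=I_x$ and use this formula $k-1$ times. Then $(\Se^kP_x)(y)$ is computed by a complex whose basis consists of the tuples $(\sigma_1,\dots,\sigma_{k-1})$ of non-empty chains with
\begin{equation}\label{eq:cells}
x\le\max\sigma_1,\qquad \min\sigma_i\le\max\sigma_{i+1}\ \ (1\le i\le k-2),\qquad \min\sigma_{k-1}\le y.
\end{equation}
All tuples of non-empty chains are the cells of $K^{k-1}$, where $K$ is the order complex of $Z$. Passing to a face can only lower maxima and raise minima. So the tuples that violate \eqref{eq:cells} form a subcomplex $K_{x,y}$. Our complex is the cellular chain complex of the pair $(K^{k-1},K_{x,y})$.

Let $x,y\in Z^\kappa$. Then $\kappa$ acts on this pair. A chain that is preserved by $\kappa$ is fixed pointwise. Hence the fixed pair is exactly the pair that the same construction attaches to $Z^\kappa$.

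By hypothesis, the original pair has total Betti number $1$ over $\mathbb F_2$ if $y\le x$, and $0$ otherwise. By the result of Smith and Floyd, the same is true of the fixed pair. By the universal coefficient theorem, the total integral homology of the fixed pair is therefore $\mathbb Z$ or $0$, respectively, up to odd torsion. We exclude the finitely many primes that occur in this torsion, for all $x$ and $y$.

In any other characteristic, the homology of $\Se^kP_x\in\D(Z^\kappa)$ is supported on $Z^\kappa_{\le x}$ and is one-dimensional at $x$. So some shift of $P_x$ maps to $\Se^kP_x$ with cone supported strictly below $x$. By induction, $\Se^k\gen\Y=\gen\Y$ for every ideal $\Y$ of $Z^\kappa$. Taking orthogonals and intersections, we see that $\Se^k$ preserves every $\gen{\{x\}}$.
\end{proof}

\subsection{One orbit of the Serre functor}

Smith theory does not determine the shift. To find it, we follow one module through a period.

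\begin{proposition}\label{prop:shift}
In $\D(J(\Delta_n))$, over any field, $\Se^{3n}L_\varnothing\cong L_\varnothing[\,2|\Delta_n|\,]$.
\end{proposition}

\begin{proof}
We may assume that $m:=n-2\ge0$. We say that $(u,i,j)$ lies in \emph{slice} $u$ and has \emph{depth} $\delta:=i+j\in[0,2u]$. Within a slice, an element of positive depth is covered by one of depth $\delta-1$, and an element of depth less than $2u$ covers one of depth $\delta+1$.

For $u\in[0,m]$ and $s\in\mathbb Z$, put
\[
\gamma_s(u):=\begin{cases}
u+s,& s\le u+1;\\
u-1,& u+2\le s\le 2m+2-u,\ \ s-u\text{ even};\\
u,& u+2\le s\le 2m+2-u,\ \ s-u\text{ odd};\\
2u+s-2m-3,& s\ge 2m+3-u.
\end{cases}
\]
In the second case we call $u$ \emph{loose at $s$}. By convention, $m+1$ is never loose. Two consecutive slices are never loose at the same time. Comparing the four cases gives the following.
\begin{enumerate}
\item If $u$ is not loose at $s$, then $\gamma_s(u)=\gamma_{s-1}(u)+1$. Otherwise $\gamma_s(u)<\gamma_{s-1}(u)$.
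\item For $u<m$ we have $\gamma_s(u)\le\gamma_s(u+1)$, with equality exactly when $u+1$ is loose at $s$.
\item For $s\ne u+2$, the slice $u$ is loose at $s$ if and only if $u+1$ is loose at $s-1$. For $s=u+2$, we have $\gamma_{s-1}(u)=2u+1$, which exceeds all depths in slice $u$.
\end{enumerate}
By (a) and (b), the sets
\[
f_s:=\{\delta>\gamma_{s-1}(u)\}\quad\text{and}\quad g_s:=\{\delta\ge\gamma_s(u)\}
\]
are ideals with $f_s\subseteq g_s$. Both equal $\Delta_n$ for $s=-m$, and both are empty for $s=2m+4$. For $-m\le s\le2m+3$, we claim that
\begin{equation}\label{eq:orbit}
\Se M[f_s,g_s]\cong M[f_{s+1},g_{s+1}]\,[\,|A_s|\,],
\end{equation}
where $A_s:=\{\delta=\gamma_s(u),\ u\text{ not loose at }s\}$.

A maximal element of $f_s$ in slice $u$ has depth $\gamma_{s-1}(u)+1$. (If this number is negative, then $u<m$ and $f_s$ contains all of slice $u+1$, so there is no such element.) By (b), an element of this depth is maximal exactly when $u+1$ is not loose at $s-1$. By (a) and (c), the maximal elements of $f_s$ thus form the set $A_s$.

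Let $a=(u,i,j)\in A_s$. By (b), the set $U_a$ of Lemma~\ref{lem:interval} equals $\{a,(u+1,i,j)\}$ if $u+1$ is loose at $s$, and equals $\{a\}$ otherwise. An element $(u,i,j)$ of depth $u-1$ has $i<u$. Hence the $U_a$ partition $\{\delta=\gamma_s(u)\}$, and $f'=f_{s+1}$.

The elements $b_a$ are those with $\delta=\gamma_s(u)$ and $u+1$ not loose at $s$. By (a) and (c), they are also those with $\delta=\gamma_{s+1}(u)-1$ and $u$ not loose at $s+1$. In particular, they lie outside $g_{s+1}$.

Conversely, let $p=(u,i,j)\notin g_{s+1}$. If $u$ is not loose at $s+1$, then $\gamma_{s+1}(u)-1\le2u$, so $p$ lies above some $b_a$ in its own slice. If $u$ is loose at $s+1$, then $\delta\le u-2$. In that case $(u-1,i,j)$ is an element below $p$ and outside $g_{s+1}$, and the previous argument applies to it. Thus $g'=g_{s+1}$, and Lemma~\ref{lem:interval} gives \eqref{eq:orbit}.

It remains to add up the numbers $|A_s|$. The first case in the definition of $\gamma_s$ counts every element of $\Delta_n$ once. The fourth case counts every element with $\delta\ge u$ once. The third case counts every element $(u,i,j)$ with $\delta=u$ exactly $m-u$ times. These occurrences correspond to the elements $(u',i,j)$ with $u<u'\le m$, that is, to all elements whose depth is less than their slice. The total is $2|\Delta_n|$.

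Therefore $\Se^{3m+4}L_{\Delta_n}\cong L_\varnothing[\,2|\Delta_n|\,]$. Since $\Se^2L_\varnothing\cong L_{\Delta_n}$ and $3m+6=3n$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Z:=Z_R(C_{2n}/\mathfrak S_3)$. Proposition~\ref{prop:half}, taken over $\mathbb F_2$, shows that $Z$ and $\kappa$ satisfy the hypothesis of Proposition~\ref{prop:smith} with $k=3n$. So, outside finitely many odd characteristics, $\Se^{3n}$ fixes every $P_x$ in $\D(Z^\kappa)$.

By Lemma~\ref{lem:tsscpp}, $Z^\kappa$ is a zigzag poset of $\Delta_n$. By Corollary~\ref{cor:models}, the functor $\Se^{3n}$ then fixes every $P_x$ in $\D(J(\Delta_n))$. By Proposition~\ref{prop:shift}, the common shift is $2\binom{n+1}{3}$. Theorem~\ref{thm:rognerud} completes the proof. \qed

\begin{corollary}
The Coxeter matrix $\Phi$ of $J(\Delta_n)$ satisfies $\Phi^{3n}=(-1)^n$.
\end{corollary}

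\begin{proof}
The matrix $\Phi$ describes the action of $\Se[-1]$ on the Grothendieck group, and the shift in Theorem~\ref{thm:main} is even.
\end{proof}

\subsection{Remaining questions}

We do not know whether any odd characteristic really has to be excluded from Theorem~\ref{thm:main}. The restriction enters only through Proposition~\ref{prop:smith}. Chapoton also predicts the exact Coxeter polynomial of $J(\Delta_n)$, and an equivalence of its derived category with a Fukaya--Seidel category. We do not prove either of these further statements.

\end{document}
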